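\documentclass[oneside,11pt]{report}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ul}{\underline}

\title{A Short Proof of Gern's Theorem on Leading Coefficients of
Kazhdan--Lusztig Polynomials in Type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Gern proved that in a Coxeter group of type $D$ the leading coefficient
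$\mu(x,w)$ of a Kazhdan--Lusztig polynomial is $0$ or $1$ whenever $x$ is
fully commutative. The difficulty lies in a family of ``bad'' elements
$w$, which he treated with domino tableaux, Kazhdan--Lusztig cells,
Lusztig's $a$-function and two computer calculations.

We give a short proof that needs none of these. The bad elements are
classified by a direct induction. Each one that is not ruled out by
parity contains the longest element of a suitable parabolic subgroup as a
factor. Positivity then bounds $\mu(x,w)$ by the constant term of the
trace of a product of two Kazhdan--Lusztig basis elements, and this
constant term is $0$ or $1$.

\chapter{Coxeter groups}

Kazhdan and Lusztig \cite{KL} attached a polynomial $P_{x,w}$ to each pair
of elements of a Coxeter group. Its coefficient $\mu(x,w)$ in the largest
permitted degree governs multiplication in the Kazhdan--Lusztig basis of
the Hecke algebra. These coefficients can exceed $1$ already in type $A$
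\cite{MW}, where they in fact grow at least exponentially with the rank
\cite{GLTV}. On the other hand, $\mu(x,w)\in\{0,1\}$ in each of the
following situations:
\begin{enumerate}
\item the group has type $A$ and $a(x)<a(w)$, where $a$ is Lusztig's
  $a$-function \cite{Xi};
\item $w$ is a Deodhar element of a finite Weyl group \cite{Jones};
\item the group has type $A$ or $\widetilde A$ and $x$ is fully
  commutative \cite{Green}.
\end{enumerate}
Gern \cite{Gern} carried the last result over to type $D$. We give a new
proof of his theorem, which appears below as Theorem~\ref{main}.

\begin{theorem*}[Gern]
  If $x$ is a fully commutative element of $W(D_n)$, then
  $\mu(x,w)\in\{0,1\}$ for every $w\in W(D_n)$.
\end{theorem*}

The only earlier proof that we know is the original one. It uses Green's
reduction by star operations \cite{Green} and a classification of the
\textit{bad} elements, at which the reduction stops, to arrive at one pair
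$(x_m,w_m)$ for each even $m\geq4$. Most of the work then goes into
computing $a(w_m)$ from the description of cells by domino tableaux. The
resulting bound on the degree of $P_{e,w_m}$ gives $\mu(x_m,w_m)=0$ for
$m>8$. The case $m=4$ follows from parity, and the cases $m=6$ and $m=8$
are done by computer.

We keep Green's reduction, Gern's pairs $(x_m,w_m)$, and Gern's idea of
reading $\mu(x_m,w_m)$ from $P_{e,w_m}$. We shorten the classification,
and we replace the computation of $a(w_m)$ and both computer calculations
by one factorization of $w_m$ (Lemma~\ref{factor}) and one inequality
(Proposition~\ref{bound}). The proof of the inequality adapts Lusztig's
trace argument for distinguished involutions \cite[\S1]{L2}. No result of
\cite{Gern} is assumed. Beyond the basic theory of Coxeter groups and
Hecke algebras, we use only the standard facts in
Propositions~\ref{kl} and~\ref{positive}.

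\section{Basic properties}

Our reference for Coxeter groups is \cite{BB}. Throughout, $W=W(D_n)$ has
generating set $S=\{s_1,\dots,s_n\}$. The noncommuting pairs of generators
are $\{s_1,s_3\}$ and $\{s_i,s_{i+1}\}$ for $i\geq2$. We write $e$ for the
identity, $\ell$ for the length, $\leq$ for the Bruhat order, $\supp(w)$
for the set of generators in a reduced expression for $w$, and $\LL(w)$
and $\RR(w)$ for the left and right descent sets. A product is
\textbf{reduced} if its length is the sum of the lengths of its factors.

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let
$w_0(J)$ be its longest element, and let $W^J$ be the set of shortest
representatives of the cosets $wW_J$. Each element of $W$ is uniquely a
product $dg$ with $d\in W^J$ and $g\in W_J$. This product is reduced, and
$g=w_0(J)$ if $J\subseteq\RR(dg)$ \cite[\S\S2.3--2.4]{BB}.

We identify $W$ with the group of signed permutations
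$w=(w(1),\dots,w(n))$ having an even number of negative entries, and write
$\ul{i}$ for $-i$. For $k\leq n$, the elements fixing $k+1,\dots,n$ form
the subgroup $W(D_k)$. It is generated by $s_1,\dots,s_k$ if $k\geq2$, and
is trivial if $k=1$.

\begin{proposition}\label{descents}
  Let $w\in W$.
  \begin{enumerate}
  \item For $i\geq2$, right multiplication by $s_i$ exchanges the entries
    $w(i-1)$ and $w(i)$, and $s_i\in\RR(w)$ if and only if $w(i-1)>w(i)$.
  \item Right multiplication by $s_1$ replaces $(w(1),w(2))$ by
    $(-w(2),-w(1))$, and $s_1\in\RR(w)$ if and only if $-w(1)>w(2)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  See \cite[\S8.2]{BB}, where the generators are numbered from $0$.
\end{proof}

\begin{definition}
  An element is \textbf{fully commutative} \cite{Stem} if none of its
  reduced expressions has a factor $sts$ with $s,t$ noncommuting
  generators. The set of such elements is denoted by $W_c$.
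\end{definition}

Any two reduced expressions for an element are connected by braid moves
\cite[Theorem 3.3.1]{BB}. Hence those of an element of $W_c$ are connected
by commutations alone, while any reduced expression for an element outside
$W_c$ can be changed by commutations into one with a factor $sts$.

\begin{definition}
  For noncommuting $s,t\in S$, let $D_\LL(s,t)$ be the set of $w$ for
  which $\LL(w)$ contains exactly one of $s$ and $t$. If
  $w\in D_\LL(s,t)$, then exactly one of $sw$ and $tw$ lies in
  $D_\LL(s,t)$, and we call it ${}^*w$. This is the
  \textbf{left star operation} of \cite[\S4.1]{KL}.
\end{definition}

The next lemma is known; part (2) is due to Shi \cite{Shi}. It has a
right-handed version, obtained by taking inverses.

\begin{lemma}\label{fc}
  Let $x\in W_c$ and $s\in\LL(x)$.
  \begin{enumerate}
  \item In every reduced expression for $x$, the first $s$ precedes all
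    letters that do not commute with $s$. In particular, the members of
    $\LL(x)$ commute with one another.
  \item If $t\in S$ does not commute with $s$, then $x\in D_\LL(s,t)$ and
    ${}^*x\in W_c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The property in (1) holds for a reduced expression starting with $s$,
  and commutations preserve it. It follows that $x\in D_\LL(s,t)$ in (2).

  Since $sx$ is a factor of $x$, it lies in $W_c$. So suppose that
  ${}^*x=tx$, whence $s\notin\LL(tx)$, and that $tx\notin W_c$. Take a
  reduced expression for $tx$ starting with $t$, mark that letter, and
  apply commutations until a factor $rr'r$ appears. All letters to the
  left of the marked one commute with $t$, so deleting it leaves a reduced
  expression for $x$. As $x\in W_c$, the marked letter must belong to the
  factor, and it can only be its first letter. We thus have reduced
  expressions
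  \[
  tx=p\cdot tr't\cdot p',\qquad x=p\cdot r't\cdot p',
  \]
  where the letters of $p$ commute with $t$. In particular $s$ does not
  occur in $p$. By (1), $r'=s$ and the letters of $p$ commute with $s$.
  Then $tx=p\cdot sts\cdot p'$ has $s$ as a left descent, a contradiction.
\end{proof}

\section{Kazhdan--Lusztig theory}

Put $v=q^{-1/2}$. The Hecke algebra of $W$ has a
$\mathbb{Z}[v,v^{-1}]$-basis $H_w=v^{\ell(w)}T_w$, where $H_yH_z=H_{yz}$
if $yz$ is reduced, and $H_s^2=1+(v^{-1}-v)H_s$ for $s\in S$. The
\textbf{Kazhdan--Lusztig basis}, denoted $C'_w$ in \cite{KL}, is
\[
C_w=\sum_{x\in W}h_{x,w}H_x,\qquad
h_{x,w}=v^{\ell(w)-\ell(x)}P_{x,w}(v^{-2}).
\]
Here $h_{w,w}=1$, $h_{x,w}\in v\mathbb{Z}[v]$ if $x<w$, and $h_{x,w}=0$
otherwise. The number $\mu(x,w)$ is the coefficient of $v$ in $h_{x,w}$.
It vanishes unless $x<w$ and $\ell(w)-\ell(x)$ is odd. Because
$h_{x,w}=h_{x^{-1},w^{-1}}$, each left-handed statement below has a
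right-handed version.

\begin{proposition}\label{kl}
  Let $x,w\in W$.
  \begin{enumerate}
  \item If $s\in\LL(w)\setminus\LL(x)$, then $h_{x,w}=v\,h_{sx,w}$.
  \item If $x,w\in D_\LL(s,t)$ and $\mu(x,w)\notin\{0,1\}$, then
    $\mu({}^*x,{}^*w)=\mu(x,w)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  See \cite[(2.3.g) and Theorem 4.2]{KL}.
\end{proof}

\begin{corollary}\label{klcor}
  Let $x,w\in W$.
  \begin{enumerate}
  \item If $\mu(x,w)\notin\{0,1\}$, then $\LL(w)\subseteq\LL(x)$ and
    $\RR(w)\subseteq\RR(x)$.
  \item If $J\subseteq\LL(w)$ and $g\in W_J$, then
    $H_gC_w=v^{-\ell(g)}C_w$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let $s\in\LL(w)$ and apply Proposition~\ref{kl}(1). If $s\notin\LL(x)$,
  then $\mu(x,w)$ is the constant term of $h_{sx,w}$, which is $0$ or $1$.
  With its right-handed version, this gives (1). Also $C_w$ is a linear
  combination of elements $(H_s+v)H_y$, and $H_s(H_s+v)=v^{-1}(H_s+v)$.
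  Thus $H_sC_w=v^{-1}C_w$, which gives (2).
\end{proof}

Let $\tau$ be the \textbf{standard trace}, the linear map that takes an
element of the Hecke algebra to its coefficient of $H_e$. Thus
$\tau(C_w)=h_{e,w}$.

\begin{proposition}\label{positive}
  Let $y,z\in W$.
  \begin{enumerate}
  \item $\tau(H_yH_z)$ is $1$ if $yz=e$, and is $0$ otherwise.
  \item The polynomial $h_{y,z}$, and the Laurent polynomials $f_g$
    defined by $C_yC_z=\sum_{g\in W}f_gC_g$, have nonnegative
    coefficients.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1) see \cite[Proposition 8.1.1]{GP}. Part (2) is classical for Weyl
  groups \cite{KL80,Springer}; see \cite[Corollary 1.2]{EW} for all
  Coxeter groups.
\end{proof}

\chapter{Bad elements}

In Section~\ref{classification} we list the elements at which reduction by
star operations stops. In Section~\ref{properties} we factor them and
determine the fully commutative elements that have to be compared with
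them.

\section{Classification}\label{classification}

The following terms and notation are Gern's, as are the statements of
Lemma~\ref{ineq}, Theorem~\ref{classify}, Lemma~\ref{factor}(2) and, in
essence, Lemma~\ref{lower}.

\begin{definition}
  An element is \textbf{weakly bad} if none of its reduced expressions
  starts or ends with a pair of noncommuting generators. It is
  \textbf{bad} if, in addition, it is not a product of commuting
  generators. For even $m$ with $4\leq m\leq n$, put
  $\varepsilon=(-1)^{m/2}$ and define elements of $W(D_m)$ by
  \[
  w_m=(\varepsilon,\ul{m},3,\ul{m-2},5,\ul{m-4},\dots,m-1,\ul{2}),
  \qquad x_m=s_1s_2s_4s_6\cdots s_m.
  \]
\end{definition}

The element $w_m$ sends $1$ to $\pm1$, fixes the other odd numbers, and
sends each even $i\leq m$ to $-(m+2-i)$. Hence it is an involution.

\begin{lemma}\label{ineq}
  If $w$ is weakly bad, then both $w$ and $w^{-1}$ satisfy
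  \begin{equation}\label{chains}
    |w(1)|<w(3)<w(5)<\cdots\qquad\text{and}\qquad w(2)<w(4)<w(6)<\cdots.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $(\alpha,\beta,\gamma)$ be either $(w(i),w(i+1),w(i+2))$, with
  $(s,t)=(s_{i+1},s_{i+2})$, or $(-w(1),w(2),w(3))$, with
  $(s,t)=(s_1,s_3)$. By Proposition~\ref{descents}, right multiplication
  by $s$ exchanges the first two terms of the triple, and right
  multiplication by $t$ exchanges the last two. Each lowers the length
  exactly when it exchanges a decreasing pair.

  Suppose that $\alpha>\gamma$. If $\alpha>\beta$, then
  $\ell(wst)=\ell(w)-2$. Otherwise $\beta>\alpha>\gamma$, and
  $\ell(wts)=\ell(w)-2$. Both are impossible for weakly bad $w$, so
  $\alpha<\gamma$. This proves \eqref{chains} for $w$, and $w^{-1}$ is
  weakly bad as well.
\end{proof}

\begin{theorem}\label{classify}
  Every bad element of $W(D_n)$ has the form $w_mu$, where $m$ is even,
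  $4\leq m\leq n$, and $u$ is a possibly empty product of commuting
  generators from $\{s_{m+2},\dots,s_n\}$.
\end{theorem}

\begin{proof}
  We show by induction on $n$ that if $w$ and $w^{-1}$ satisfy
  \eqref{chains}, then $w$ has this form or is a product of commuting
  generators. This is clear for $n\leq2$, so let $n\geq3$.

  Suppose first that $w(n)$ and $w^{-1}(n)$ are both positive. By
  \eqref{chains}, the entry $n$ can occur only in one of the last two
  positions of $w$, and likewise for $w^{-1}$. So $w$ either fixes $n$ or
  exchanges $n-1$ and $n$. That is, $w=w'$ with $w'\in W(D_{n-1})$, or
  $w=w's_n$ with $w'\in W(D_{n-2})$. In both cases $w'$ and its inverse
  inherit \eqref{chains}. Since $s_n$ commutes with $W(D_{n-2})$, the
  induction hypothesis gives the claim.

  Otherwise we show that $w=w_n$. As $w_n$ is an involution, we may
  replace $w$ by $w^{-1}$ if necessary and assume that $w(n)<0$. By
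  \eqref{chains}, $n$ is even and $w(2)<w(4)<\dots<w(n)<0$. Therefore the
  $n/2$ numbers
  \[
  |w(2)|>|w(4)|>\dots>|w(n)|
  \]
  are positions of negative entries of $w^{-1}$, so each of them is even
  or equal to $1$. The smallest is not $1$, because
  $|w^{-1}(1)|<w^{-1}(3)\leq n$. Hence they are $n,n-2,\dots,2$. The
  remaining numbers $|w(1)|<w(3)<\dots<w(n-1)$ must then be
  $1,3,\dots,n-1$. The sign of $w(1)$ is determined by the parity of the
  number of negative entries, and so $w=w_n$.
\end{proof}

\section{Properties of bad elements}\label{properties}

Throughout this section $w=w_mu$ is as in Theorem~\ref{classify}, and
\[
I=\{s_1,s_2,s_4,s_6,\dots,s_m\}\cup\supp(u).
\]
The members of $I$ commute, so $w_0(I)=x_mu$ has length $|I|$. Note that
$u$ commutes with each element of $W(D_m)$, and that their product is
reduced.

\begin{lemma}\label{factor}
  The element $w$ has the following properties.
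  \begin{enumerate}
  \item $I\subseteq\LL(w)\cap\RR(w)$.
  \item $w\notin W_c$.
  \item If $m=4$, then $\ell(w)-\ell(w_0(I))=4$.
  \item If $m\geq6$, then there are a reduced product $w=yz$ and a set
    $J\subseteq\RR(y)$ such that $\ell(w_0(J))=\ell(w_0(I))+1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Proposition~\ref{descents} shows that $s_1,s_2,s_4,\dots,s_m$ are right
  descents of $w_m$. This gives (1), as $w$ is an involution. Next, put
  $y_m=w_mx_ms_3$ and compute
  \begin{align*}
    w_mx_m&=(-\varepsilon,\,m,\,\ul{m-2},\,3,\,\ul{m-4},\,5,\dots,
             \ul{2},\,m-1),\\
    y_m&=(-\varepsilon,\,\ul{m-2},\,m,\,3,\,\ul{m-4},\,5,\dots,
             \ul{2},\,m-1),
  \end{align*}
  where only the first four entries are present if $m=4$. The first line
  shows that $s_3\in\RR(w_mx_m)$. Hence
  \[
  w=(y_mu)\cdot s_3\cdot x_m
  \]
  is reduced. The second line shows that $\RR(y_mu)$ contains
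  \[
  J=\{s_1,s_2,s_4\}\cup\{s_i\mid i\text{ odd},\ 5\leq i\leq m-1\}
    \cup\supp(u).
  \]
  Since $s_1\in\RR(y_mu)\cap\LL(x_m)$, some reduced expression for $w$ has
  the factor $s_1s_3s_1$, which proves (2). If $m=4$, then
  $y_4=(\ul1,\ul2,4,3)=x_4$, so $y_4u=w_0(I)$ and (3) follows. If
  $m\geq6$, then $|J|=|I|$ and the only noncommuting pair in $J$ is
  $\{s_4,s_5\}$. Thus $\ell(w_0(J))=|I|+1$, and (4) holds with $y=y_mu$
  and $z=s_3x_m$.
\end{proof}

\begin{example}
  For $w_6=(\ul1,\ul6,3,\ul4,5,\ul2)$ we get $y_6=(1,\ul4,6,3,\ul2,5)$ and
  $J=\{s_1,s_2,s_4,s_5\}$. Here $x_6$ has length $4$, and
  $w_0(J)=s_1s_2s_4s_5s_4$ has length $5$.
\end{example}

\begin{lemma}\label{lower}
  If $x\in W_c$ satisfies $x\leq w$ and $I\subseteq\LL(x)\cap\RR(x)$, then
  $x=w_0(I)$.
\end{lemma}

\begin{proof}
  Since $x\leq w$, we have $\supp(x)\subseteq I\cup K$, where
  $K=\{s_3,s_5,\dots,s_{m-1}\}$. Each member of $K$ fails to commute with
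  at least two members of $I$.

  Suppose that a reduced expression for $x$ starts with a noncommuting
  pair $st$. By Lemma~\ref{fc}(1) we have $t\notin\LL(x)$, so $t\in K$.
  Choose $r\in I\setminus\{s\}$ not commuting with $t$. Then $r\in\LL(x)$,
  but $t$ precedes the first $r$, contrary to Lemma~\ref{fc}(1). The same
  argument applies at the right end, so $x$ is weakly bad.

  By Theorem~\ref{classify} and Lemma~\ref{factor}(2), no bad element lies
  in $W_c$. So $x$ is a product of commuting generators. Its support
  contains $I$ and therefore misses $K$.
\end{proof}

\chapter{Bounding $\mu$-values of bad elements}

\section{A trace inequality}

We now turn the factorization in Lemma~\ref{factor}(4) into a bound on a
$\mu$-value. Nothing in this section is special to type $D$.

\begin{proposition}\label{bound}
  Let $w=yz$ be a reduced product, and let $I\subseteq\LL(w)$ and
  $J\subseteq\RR(y)$ satisfy $\ell(w_0(J))=\ell(w_0(I))+1$. Then
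  $\mu(w_0(I),w)\in\{0,1\}$, and this value is $0$ unless
  $y\,w_0(J)\,z=e$.
\end{proposition}

\begin{proof}
  Put $k=\ell(w_0(J))$. Repeated use of Proposition~\ref{kl}(1) gives
  $h_{e,w}=v^{k-1}h_{w_0(I),w}$. Hence $\mu(w_0(I),w)$ is the coefficient
  of $v^k$ in $h_{e,w}$.

  Write $y=c\,w_0(J)$ with $c\in W^J$, and put $z'=w_0(J)z$. Then $w=cz'$
  is reduced and $J\subseteq\LL(z')$. Expand $C_yC_{z'}=\sum_gf_gC_g$. We
  first find $f_w$. For $d\in W^J$ and $g\in W_J$, the right-handed
  version of Proposition~\ref{kl}(1) gives
  $h_{dg,y}=v^{k-\ell(g)}h_{dw_0(J),y}$, and Corollary~\ref{klcor}(2)
  gives $H_gC_{z'}=v^{-\ell(g)}C_{z'}$. Therefore
  \[
  C_yC_{z'}=\pi\sum_{d\in W^J}h_{dw_0(J),y}\,H_dC_{z'},
  \qquad\text{where }\ \pi=\sum_{g\in W_J}v^{k-2\ell(g)}.
  \]
  In the sum over $d$, the term with $d=c$ has coefficient $1$, and every
  other nonzero term has $\ell(d)<\ell(c)$. So $C_yC_{z'}-\pi H_w$
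  involves only elements $H_g$ with $\ell(g)<\ell(w)$. It follows that
  $f_w=\pi$, in which $v^{-k}$ has coefficient $1$.

  Now compute $\tau(C_yC_{z'})$ in both bases, using
  Proposition~\ref{positive}(1):
  \[
  \sum_{g\in W}f_g\,h_{e,g}=\tau(C_yC_{z'})
  =\sum_{g\in W}h_{g,y}\,h_{g^{-1},z'}.
  \]
  On the right, a summand lies in $v\mathbb{Z}[v]$ unless $g=y$ and
  $g^{-1}=z'$, in which case it equals $1$. So the constant term is $1$ if
  $yz'=e$, and is $0$ otherwise. On the left, all coefficients of all
  factors are nonnegative by Proposition~\ref{positive}(2). The summand
  $f_wh_{e,w}$ therefore contributes at least $\mu(w_0(I),w)\geq0$ to the
  constant term, and no summand contributes a negative amount. The result
  follows.
\end{proof}

\begin{remark}
  In the language of \cite[\S1]{L2}, the factorization forces
  $a(w)\geq k$. Thus $v^k$ can occur in $h_{e,w}$ only if $w$ is a
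  distinguished involution, and then its coefficient is $1$. This explains
  why the exact value of $a(w)$ is not needed. Distinguished involutions
  also enter Springer's formula for $\mu$; see \cite[1.2]{Xi}.
\end{remark}

\section{Proof of main result}

\begin{theorem}\label{main}
  If $x$ is a fully commutative element of $W(D_n)$, then
  $\mu(x,w)\in\{0,1\}$ for every $w\in W(D_n)$.
\end{theorem}

\begin{proof}
  Suppose not, and choose $x\in W_c$ and $w\in W$ with
  $\mu(x,w)\notin\{0,1\}$ and $\ell(w)$ as small as possible. Then $x<w$,
  and Corollary~\ref{klcor}(1) gives
  \begin{equation}\label{contain}
    \LL(w)\subseteq\LL(x),\qquad\RR(w)\subseteq\RR(x).
  \end{equation}

  Suppose that a reduced expression for $w$ starts with a noncommuting
  pair $st$. Then $s$ lies in $\LL(w)$, hence in $\LL(x)$, and by
  Lemma~\ref{fc}(1) and \eqref{contain} the generator $t$ lies in neither.
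  So $x,w\in D_\LL(s,t)$. Also ${}^*w=sw$, since $\LL(sw)$ contains $t$
  but not $s$. By Lemma~\ref{fc}(2) and Proposition~\ref{kl}(2), the pair
  $({}^*x,sw)$ is again a counterexample, contradicting the choice of $w$.
  The same argument applies at the right end, so $w$ is weakly bad.

  If $w$ were a product of commuting generators, then
  $\supp(w)=\LL(w)\subseteq\LL(x)$ would force $\ell(x)\geq\ell(w)$. Hence
  $w$ is bad, and $w=w_mu$ by Theorem~\ref{classify}. Let $I$ be as in
  Section~\ref{properties}. By Lemma~\ref{factor}(1), \eqref{contain} and
  Lemma~\ref{lower}, we have $x=w_0(I)$.

  If $m=4$, then $\ell(w)-\ell(x)$ is even by Lemma~\ref{factor}(3), so
  $\mu(x,w)=0$. If $m\geq6$, then $\mu(x,w)\in\{0,1\}$ by
  Lemma~\ref{factor}(1) and (4) and Proposition~\ref{bound}. Either case
  is a contradiction.
\end{proof}

\begin{remark}
  The argument also recovers Gern's result that $\mu(x_m,w_m)=0$ for all
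  even $m\geq8$, including the case $m=8$ that he found by computer.
  Indeed, by Proposition~\ref{bound} a nonzero value with $m\geq6$
  requires $y_m=x_ms_3w_0(J)$, and the third entries of the two sides are
  $m$ and $6$. For $m=6$ we obtain only the upper bound $1$, which is all
  that the theorem requires; the computation in \cite{Gern} shows that it
  is attained.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
  Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{EW} B.~Elias and G.~Williamson, The Hodge theory of Soergel
  bimodules, \emph{Ann. of Math.} 180 (2014), 1089--1136.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of Finite Coxeter
  Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem{Gern} T.~C. Gern, \emph{Leading Coefficients of Kazhdan--Lusztig
  Polynomials in Type $D$}, Ph.D. thesis, University of Colorado Boulder,
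  2013, arXiv:1304.6074.

\bibitem{GLTV} T.~Goertzen, A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, Webs
  and exponentially large mu-coefficients, arXiv:2610.34982.

\bibitem{Green} R.~M. Green, Leading coefficients of Kazhdan--Lusztig
  polynomials and fully commutative elements, \emph{J. Algebraic Combin.}
  30 (2009), 165--171.

\bibitem{Jones} B.~C. Jones, Leading coefficients of Kazhdan--Lusztig
  polynomials for Deodhar elements, \emph{J. Algebraic Combin.} 29 (2009),
  229--260.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups
  and Hecke algebras, \emph{Invent. Math.} 53 (1979), 165--184.

\bibitem{KL80} D.~Kazhdan and G.~Lusztig, Schubert varieties and
  Poincar\'e duality, \emph{Proc. Sympos. Pure Math.} 36 (1980), 185--203.

\bibitem{L2} G.~Lusztig, Cells in affine Weyl groups, II, \emph{J.
  Algebra} 109 (1987), 536--548.

\bibitem{MW} T.~J. McLarnan and G.~S. Warrington, Counterexamples to the
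  0-1 conjecture, \emph{Represent. Theory} 7 (2003), 181--195.

\bibitem{Shi} J.-Y. Shi, Fully commutative elements in the Weyl and affine
  Weyl groups, \emph{J. Algebra} 284 (2005), 13--36.

\bibitem{Springer} T.~A. Springer, Quelques applications de la cohomologie
  d'intersection, \emph{Ast\'erisque} 92--93 (1982), 249--273.

\bibitem{Stem} J.~R. Stembridge, On the fully commutative elements of
  Coxeter groups, \emph{J. Algebraic Combin.} 5 (1996), 353--385.

\bibitem{Xi} N.~Xi, The leading coefficient of certain Kazhdan--Lusztig
  polynomials of the permutation group $\mathfrak{S}_n$, \emph{J. Algebra}
  285 (2005), 136--145.

\end{thebibliography}

\end{document}
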